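\documentclass[leqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\hw}{\operatorname{hw}}
\newcommand{\LR}{\mathrm{LR}_{\lambda}^{\mu}(\mathfrak d)}
\newcommand{\B}{\mathcal B}
\newcommand{\ep}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\es}{\emptyset}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[A Sundaram type bijection from one local rule]{A Sundaram type bijection for $\SO(2k+1)$\\ from one local rule}
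\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Jagenteufel's theorem that vacillating tableaux for $\SO(2k+1)$ are in descent preserving bijection with pairs formed by a standard Young tableau and one of Kwon's orthogonal Littlewood-Richardson tableaux. We fill the growth diagram of a word twice with van Leeuwen's local rule, once in type $A$ and once in type $D$. The first diagram gives the pair and the second gives the vacillating tableau.

The quasi-symmetric expansion of the Frobenius characters of the isotypic components follows.
\end{abstract}

\maketitle

\section{Introduction}

We construct an explicit descent preserving bijection
\begin{equation}\label{eq:goal}
\bigsqcup_{\substack{\lambda\vdash r\\ \ell(\lambda)\le 2k+1}}\SYT(\lambda)\times\LR
\ \longrightarrow\
\{\text{vacillating tableaux of length $r$ and shape $\mu$}\}
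\end{equation}
for all $k\ge1$, $r\ge0$ and all partitions $\mu$ with at most $k$ rows (Theorem~\ref{thm:main}). Here $\LR$ is Kwon's set of orthogonal Littlewood-Richardson tableaux~\cite{Kwon}. Both sides index a basis of the multiplicity space $U(r,\mu)$ in the decomposition
\[
V^{\otimes r}\cong\bigoplus_{\mu}V(\mu)\otimes U(r,\mu)
\]
of a tensor power of the defining representation $V$ of $\SO(2k+1)$.

Sundaram~\cite{SunThesis} solved the corresponding problem for the symplectic group and asked for an orthogonal analogue. Insertion algorithms for orthogonal groups were then found by Sundaram~\cite{Sun} and Proctor~\cite{Proctor}. The existence of a descent preserving bijection~\eqref{eq:goal} is due to Jagenteufel, first for $k=1$~\cite{Jag3} and then in general~\cite{Jag}. Her construction composes two algorithms, passes through a second family of Littlewood-Richardson tableaux, and is verified by a long case analysis.

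Later, Watanabe~\cite{Wat} obtained a branching rule by comparing an insertion of type AI with Schensted's. Heo and Kwon~\cite{HeoKwon} built a symplectic RSK correspondence on Kwon's crystals and anticipated an orthogonal one. The closest work is that of Lecomte~\cite{Lec}, who starts from Proctor's theorem and derives a branching bijection in every dimension. Its statement, \cite[Theorem~B]{Lec}, uses another set in place of $\LR$ and does not involve descents.

It is observed in~\cite{Jag} that a direct use of Fomin's growth diagrams does not produce~\eqref{eq:goal}. Growth diagrams do work once Fomin's local rule, which sorts a vector, is supplemented by its version for the Weyl group of type $D$. The rule for an arbitrary Weyl group is van Leeuwen's~\cite{vL}; see also~\cite{Len,PRW}. In each of the two types it encodes a word in $\{1,\dots,2k+1\}^r$ by an insertion tableau and a recording tableau. We take the words whose insertion tableau of type $D$ is one fixed element. Their encodings in type $A$ form the left side of~\eqref{eq:goal}, and their encodings in type $D$ form the right side.

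The two encodings turn out to be those of Schensted and Proctor (Remark~\ref{rem:proctor}), but we use no result about either. Our contribution is to write the insertion of a letter as a single slide in van Leeuwen's sense. Bijectivity, the link with Kwon's crystal and the behaviour of descents then all come from one lemma on slides, which we prove. Beyond Kwon's description of his tableaux as elements of a crystal, the only input is that a component of this crystal has a unique highest weight element. We do not claim that our map coincides with the one in~\cite{Jag}, and we neither use nor reprove the alternative Littlewood-Richardson tableaux introduced there.

As in~\cite{Jag}, and following the symplectic model of Rubey, Sagan and Westbury~\cite{RSW}, the preservation of descents yields the expansion
\[
\operatorname{ch}U(r,\mu)=\sum_{T}F_{\Des(T)}
\]
over the vacillating tableaux $T$ of length $r$ and shape $\mu$.

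\section{Background}

Throughout, $k\ge1$, $n=2k+1$, $r\ge0$ and a partition $\mu$ with $\ell(\mu)\le k$ are fixed. We write $[m]=\{1,\dots,m\}$, and $\nu'_i$ for the length of column $i$ of a partition $\nu$.

\subsection{Schur-Weyl duality}

Let $c_\lambda^\mu$ be the multiplicity of the irreducible representation $V(\mu)$ of $\SO(n)$ in the irreducible representation of $\GL(n)$ with highest weight $\lambda$. By Schur-Weyl duality the Specht module of shape $\lambda\vdash r$, $\ell(\lambda)\le n$, occurs $c_\lambda^\mu$ times in $U(r,\mu)$. An entry $j$ of a standard Young tableau $Q$ is a \emph{descent} if $j+1$ lies in a strictly lower row. The expansion of Schur functions into fundamental quasi-symmetric functions~\cite[Theorem~7.19.7]{Stanley} gives the Frobenius character
\begin{equation}\label{eq:frob}
\operatorname{ch}U(r,\mu)=\sum_{\lambda\vdash r,\ \ell(\lambda)\le n}c_\lambda^\mu\sum_{Q\in\SYT(\lambda)}F_{\Des(Q)}.
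\end{equation}

\subsection{Vacillating Tableaux}

\begin{definition}[{\cite[Section~2.3]{Jag}}]\label{def:vac}
A \emph{vacillating tableau} of length $r$ and shape $\mu$ is a sequence $\es=\mu^0,\dots,\mu^r=\mu$ of partitions with at most $k$ rows, in which two consecutive partitions either differ by one box, or are equal and have exactly $k$ rows. A step has the \emph{letter} $a$ if it adds a box to row $a$, the letter $-a$ if it removes one from row $a$, and the letter $0$ otherwise. Order the letters by
\[
1<2<\dots<k<0<-k<\dots<-2<-1 .
\]
Then $j$ is a \emph{descent} if letter $j$ is strictly smaller than letter $j+1$, except when these letters are $a,-a$ and row $a$ of $\mu^{j-1}$ is empty.
\end{definition}

If $\nu'_1+\nu'_2\le n$, the \emph{associate} $\bar\nu$ of $\nu$ is obtained by changing the length of the first column to $n-\nu'_1$. It is a partition satisfying the same inequality. As $n$ is odd, $|\nu|$ and $|\bar\nu|$ have opposite parities, and exactly one of $\nu,\bar\nu$ has at most $k$ rows. We call that one the \emph{fold} of $\nu$. We write $\hat\mu$ for the one of $\mu,\bar\mu$ whose size has the parity of $r$.

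\subsection{Paths and Crystal Graphs}

Fix an integer $N\ge r+\mu_1+4$. Let $\ep_1,\dots,\ep_N$ be the standard orthonormal basis of $\mathbb R^N$, and put
\[
\alpha_0=\ep_1+\ep_2,\qquad \alpha_i=\ep_{i+1}-\ep_i\quad(1\le i<N),\qquad \rho=(0,1,\dots,N-1).
\]
Note that $\ip{\alpha_i}{\rho}=1$ for all $i$. Let $s_i$ be the reflection $x\mapsto x-\ip{x}{\alpha_i}\alpha_i$.

We treat two \emph{types} $X\in\{A,D\}$ at once. Put $I_A=\{1,\dots,N-1\}$ and $I_D=I_A\cup\{0\}$, and let $W_X$ be the group generated by the $s_i$ with $i\in I_X$. A vector $x$ is \emph{$X$-dominant} if $\ip{x}{\alpha_i}\ge0$ for all $i\in I_X$. This means $x_1\le\dots\le x_N$ in type $A$, and $|x_1|\le x_2\le\dots\le x_N$ in type $D$. The orbit $W_Xx$ contains exactly one $X$-dominant vector $\dom_X(x)$. In type $A$ it is found by sorting the coordinates. In type $D$ one sorts their absolute values and gives the first the sign of $x_1\cdots x_N$.

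A \emph{step} is either a \emph{spin step} $(\pm\frac12,\dots,\pm\frac12)$ or a \emph{box step} $\pm\ep_i$. Each kind is stable under $W_D$ and under negation, and
\begin{equation}\label{eq:minuscule}
\ip{u}{\alpha_i}\in\{-1,0,1\}\qquad\text{for every step $u$ and every $i$.}
\end{equation}
A \emph{point} is a sum of steps, so it pairs integrally with each $\alpha_i$. A \emph{path} is a sequence $p=(p_0,\dots,p_m)$ of points whose consecutive differences are steps. These steps form the \emph{word} of $p$. A path is $X$-dominant if all its points are.

\begin{definition}\label{def:e}
The \emph{raising operator} $e_i$ acts on the word of a path $p$ as follows. Let $t$ be the first time at which $\ip{p_t}{\alpha_i}$ attains its minimum. If $t=0$, then $e_i$ is undefined. Otherwise it adds $\alpha_i$ to step number $t$, which amounts to applying $s_i$ to that step.
\end{definition}

This is the tensor product rule for crystals in the language of paths~\cite{Lit}. We identify a \emph{column} $C\subseteq[N]$ with the spin step whose negative coordinates are those in $C$. Let $\B$ be the set of $n$-tuples $(C_1,\dots,C_n)$ of columns. We also regard such a tuple as the path that starts at $0$ and has these $n$ steps. On $\B$, the operator $e_i$ with $i\ge1$ changes one entry $i+1$ into $i$, and $e_0$ deletes $1$ and $2$ from one column. An element of $\B$ is $X$-dominant exactly when no $e_i$ with $i\in I_X$ is defined on it.

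The set $\B$ is the $n$th tensor power of the crystal of the sum of the two half-spin representations of $\mathfrak{so}(2N)$. So the following basic fact applies to it, and to its restriction to $\mathfrak{gl}(N)$; see~\cite{HongKang,Lit}.

\begin{theorem}\label{thm:hw}
Join $M\in\B$ to $e_iM$ whenever $i\in I_X$ and $e_iM$ is defined. Every connected component of this graph contains exactly one $X$-dominant element.
\end{theorem}

We denote this element, for the component of $M$, by $\hw_X(M)$. Raising decreases the sum of the entries, so $M$ is carried to $\hw_X(M)$ by raising operators. Since $I_A\subset I_D$,
\begin{equation}\label{eq:hwhw}
\hw_D(\hw_A(M))=\hw_D(M).
\end{equation}

For a partition $\nu$ with at most $N$ columns put
\[
[\nu]_t=\big(\tfrac t2-\nu'_1,\ \dots,\ \tfrac t2-\nu'_N\big).
\]
Adding a box to column $i$ of $\nu$ is the step $-\ep_i$, and removing one is the step $\ep_i$. If $p\in\B$, then coordinate $i$ of $p_t$ is $t/2$ minus the number of entries $i$ in the first $t$ columns. Hence, if $p$ is $X$-dominant, each $p_t$ has the form $[\nu]_t$. The partition $\nu$ with $p_n=[\nu]_n$ is the \emph{shape} of $p$. It lies in $Y_X$, where
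\[
Y_A=\{\nu:\nu'_1\le n\},\qquad Y_D=\{\nu:\nu'_1+\nu'_2\le n\}.
\]

\section{Kwon's Orthogonal Littlewood-Richardson Tableaux}

Kwon's spinor model consists of tuples of skew tableaux with $n$ columns in all, some possibly empty. Listing the columns from right to left turns his raising operators into those of Definition~\ref{def:e}, and his tuples fill entire components of type $D$~\cite[Section~3]{Kwon}. He puts no bound on the entries. This is harmless: $\hw_D(M)$ does not change when $N$ is increased, and any two elements of a component are joined within some finite rank.

For $\SO(n)$ the crystal $T^{\mathfrak d}(\mu)$ is the union of two components~\cite[Section~3]{Jag}. With $m=\ell(\mu)$, their dominant elements are
\[
(\underbrace{\es,\dots,\es}_{n-2m},\ \es,[\mu_m],\ \dots,\ \es,[\mu_1])
\qquad\text{and}\qquad
(\underbrace{[1],\dots,[1]}_{n-2m},\ \es,[\mu_m],\ \dots,\ \es,[\mu_1]),
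\]
of shapes $\mu$ and $\bar\mu$. Let $H$ be the one of shape $\hat\mu$.

\begin{definition}[Kwon]
The set $\LR$ of \emph{orthogonal Littlewood-Richardson tableaux} consists of those elements of $T^{\mathfrak d}(\mu)$ that have $\lambda'_i$ entries $i$ for every $i$, and on which no $e_i$ with $i\ge1$ is defined.
\end{definition}

Raising operators preserve the parity of the number of entries. For $\lambda\vdash r$ only the component of $H$ can therefore contribute, and
\begin{equation}\label{eq:LR}
\LR=\{L\in\B:\ L\text{ is $A$-dominant of shape $\lambda$ and }\hw_D(L)=H\}.
\end{equation}
The next result is needed only for Corollary~\ref{cor:frob}.

\begin{theorem}[{Kwon~\cite[Theorem~5.3]{Kwon}}]\label{thm:kwon}
If $\ell(\lambda)\le n$, then $c_\lambda^\mu=|\LR|$.
\end{theorem}

\section{The Bijection for $\SO(2k+1)$}

\subsection{Formulation of the Bijection}

Let $E_X=W_X(-\ep_N)$. Thus $E_A$ consists of the steps $-\ep_i$, and $E_D$ consists of all box steps.

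\begin{definition}
An \emph{$X$-tableau} of length $r$ is a sequence $\es=\nu^0,\dots,\nu^r$ in $Y_X$ whose steps $[\nu^j]_n-[\nu^{j-1}]_n$ lie in $E_X$. Its \emph{shape} is $\nu^r$.
\end{definition}

An $A$-tableau is a standard Young tableau with at most $n$ rows. In a $D$-tableau boxes may also be removed.

\begin{definition}\label{def:growth}
The \emph{growth diagram of type $X$} of a word $w\in[n]^r$ is the array of points $P^j_t$, for $0\le j\le r$ and $0\le t\le n$, given by $P^0_t=[\es]_t$, $P^j_0=0$ and
\begin{equation}\label{eq:rule}
P^j_t=\dom_X\big(P^j_{t-1}+P^{j-1}_t-P^{j-1}_{t-1}-\delta_{t,w_j}\,\ep_N\big),
\end{equation}
where $\delta$ is the Kronecker symbol. We will see that each $P^j=(P^j_0,\dots,P^j_n)$ is an $X$-dominant element of $\B$. Let $\nu^j$ be its shape, and put
\[
P_X(w)=P^r,\qquad Q_X(w)=(\nu^0,\dots,\nu^r).
\]
\end{definition}

\begin{definition}[The bijection]
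Given $Q\in\SYT(\lambda)$ and $L\in\LR$ with $\lambda\vdash r$, let $w$ be the word with $P_A(w)=L$ and $Q_A(w)=Q$. Define $\Phi(Q,L)$ by folding every partition of $Q_D(w)$.
\end{definition}

For the inverse, one unfolds a vacillating tableau to a $D$-tableau $\Gamma$, finds the word $w$ with $P_D(w)=H$ and $Q_D(w)=\Gamma$, and returns $(Q_A(w),P_A(w))$. In both directions $w$ is found by running the local rule backwards, see~\eqref{eq:back}.

\begin{example}
Let $n=3$, $r=5$ and $\mu=(1)$, so that $H=(\es,\es,\{1\})$. These are the two growth diagrams of $w=23211$. The point $[\nu]_t$ is shown as $\nu$, and the positions with $t=w_j$ are underlined.
\[
\begin{array}{c|cccccc}
A&0&1&2&3&4&5\\\hline
t=3&\es&1&\underline{2}&21&211&221\\
t=2&\es&\underline{1}&1&\underline{2}&21&22\\
t=1&\es&\es&\es&\es&\underline{1}&\underline{2}\\
t=0&\es&\es&\es&\es&\es&\es
\end{array}
\qquad\qquad
\begin{array}{c|cccccc}
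D&0&1&2&3&4&5\\\hline
t=3&\es&1&\underline{2}&21&11&1\\
t=2&\es&\underline{1}&1&\underline{2}&1&\es\\
t=1&\es&\es&\es&\es&\underline{1}&\underline{\es}\\
t=0&\es&\es&\es&\es&\es&\es
\end{array}
\]
They first differ at $j=4$, $t=2$. There the argument of $\dom_X$ is $(-1,0,1,\dots,1)$, which is $A$-dominant, while $\dom_D$ sends it to $(0,1,\dots,1)$.

The left diagram gives $L=(\{1,2\},\{1,2\},\{1\})$ and the tableau $Q$ with rows $12$, $35$, $4$. The right diagram has $P_D(w)=H$, and its top row folds to $\es,1,2,2,1,1$. So $\Phi(Q,L)$ has the letters $1,1,0,-1,0$. Like $Q$, it has descent set $\{2,3\}$.
\end{example}

\subsection{Results}

\begin{theorem}\label{thm:main}
The map $\Phi$ is a well-defined bijection from the pairs $(Q,L)\in\SYT(\lambda)\times\LR$, where $\lambda\vdash r$ and $\ell(\lambda)\le n$, onto the vacillating tableaux of length $r$ and shape $\mu$. It satisfies $\Des(\Phi(Q,L))=\Des(Q)$.
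\end{theorem}

\begin{proof}
We use Theorem~\ref{thm:insertion} and Proposition~\ref{prop:fold} of the next section. Put
\[
\mathcal W=\{w\in[n]^r:P_D(w)=H\}.
\]
By Theorem~\ref{thm:insertion}(b) and~\eqref{eq:hwhw} we have $P_D(w)=\hw_D(P_A(w))$. So~\eqref{eq:LR} and Theorem~\ref{thm:insertion}(a) in type $A$ show that $w\mapsto(Q_A(w),P_A(w))$ is a bijection from $\mathcal W$ onto the pairs in question. Theorem~\ref{thm:insertion}(a) in type $D$ shows that $w\mapsto Q_D(w)$ is a bijection from $\mathcal W$ onto the $D$-tableaux of length $r$ and shape $\hat\mu$. By Theorem~\ref{thm:insertion}(c), $Q_A(w)$ and $Q_D(w)$ have the same descents. Proposition~\ref{prop:fold} finishes the proof.
\end{proof}

Together with~\eqref{eq:frob} and Theorem~\ref{thm:kwon}, this gives the Frobenius character.

\begin{corollary}\label{cor:frob}
We have $\operatorname{ch}U(r,\mu)=\sum_TF_{\Des(T)}$, where $T$ ranges over the vacillating tableaux of length $r$ and shape $\mu$.
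\end{corollary}

\section{Properties and Proofs}

\subsection{Growth Diagrams}

For box steps $u,v$ write $u\preceq v$ if $u=v$ or $\ip u\rho<\ip v\rho$. This is the partial order
\[
-\ep_N\prec\dots\prec-\ep_2\prec\{-\ep_1,\ep_1\}\prec\ep_2\prec\dots\prec\ep_N,
\]
in which $\ep_1$ and $-\ep_1$ are incomparable. We call a word $(u,v)$ of two box steps a \emph{descent} if $u\preceq v$, and we call $j$ a descent of an $X$-tableau if its steps $j$ and $j+1$ form one. In type $A$ this is the usual notion, because $j+1$ lies weakly left of $j$ exactly when it lies strictly below $j$.

For $w\in[n]^r$ let $M(w)\in\B$ be the element with columns $C_t=\{j:w_j=t\}$. We aim at the following theorem.

\begin{theorem}\label{thm:insertion}
Let $X\in\{A,D\}$.
\begin{enumerate}
\item[(a)] The map $w\mapsto(P_X(w),Q_X(w))$ is a bijection from $[n]^r$ onto the pairs formed by an $X$-dominant element of $\B$ and an $X$-tableau of length $r$ with the same shape.
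\item[(b)] $P_X(w)=\hw_X(M(w))$.
\item[(c)] $j$ is a descent of $Q_X(w)$ if and only if $w_j>w_{j+1}$.
\end{enumerate}
\end{theorem}

We fix $X$, omit it from the notation, and use only operators $e_i$ with $i\in I$. The next two lemmas are the minuscule case of van Leeuwen's construction~\cite{vL}.

\begin{lemma}\label{lem:local}
Let $(x,y,z)$ be a dominant path and put $y^*=\dom(x+z-y)$. Then
\[
y^*-x\in W(z-y),\qquad z-y^*\in W(y-x),\qquad y=\dom(x+z-y^*).
\]
\end{lemma}

\begin{proof}
Start with $g=x+z-y$, so that $(x,g,z)$ is a path. Suppose that $\ip g{\alpha_i}<0$ for some $i\in I$. The points $x$ and $z$ are dominant and one step away from $g$, so~\eqref{eq:minuscule} forces
\begin{equation}\label{eq:wall}
\ip g{\alpha_i}=-1,\qquad \ip x{\alpha_i}=\ip z{\alpha_i}=0 .
\end{equation}
Hence $s_i$ fixes $x$ and $z$, and $(x,s_ig,z)$ is again a path. Replace $g$ by $s_ig=g+\alpha_i$ and repeat. As $\ip g\rho$ increases and $g$ stays in a finite orbit, we arrive at $g=y^*$. The product $\sigma$ of the reflections used fixes $x$ and $z$. Therefore $y^*-x=\sigma(z-y)$, $z-y^*=\sigma(y-x)$ and $x+z-y^*=\sigma y$.
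\end{proof}

Let $p=(p_0,\dots,p_m)$ be a dominant path, and let $q_0$ be a dominant point one step away from $p_0$. The \emph{slide of $p$ to $q_0$} is the sequence $q=(q_0,\dots,q_m)$ defined by
\begin{equation}\label{eq:slide}
q_t=\dom(q_{t-1}+p_t-p_{t-1}).
\end{equation}

\begin{lemma}\label{lem:slide}\
\begin{enumerate}
\item[(a)] The slide $q$ is a dominant path with $q_t-q_{t-1}\in W(p_t-p_{t-1})$ and $q_t-p_t\in W(q_0-p_0)$.
\item[(b)] Given a dominant path $q=(q_0,\dots,q_m)$ and a dominant point $p_m$ one step away from $q_m$, there is exactly one dominant path $p$ ending in $p_m$ of which $q$ is a slide. It is given by
\begin{equation}\label{eq:back}
p_{t-1}=\dom(q_{t-1}+p_t-q_t).
\end{equation}
\item[(c)] The word of $q$ is obtained from the word of $p$ by raising operators.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:local} to $(q_{t-1},p_{t-1},p_t)$ for $t=1,\dots,m$. This gives (a) and~\eqref{eq:back}, and hence the uniqueness in (b). For the existence, define $p$ by~\eqref{eq:back} and apply the lemma to $(q_{t-1},q_t,p_t)$ for $t=m,\dots,1$.

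For (c), let $g$ run from $q_{t-1}+p_t-p_{t-1}$ to $q_t$ as in the proof of Lemma~\ref{lem:local}, and consider the path
\[
q_0,\ \dots,\ q_{t-1},\ g,\ p_{t+1}+(g-p_t),\ \dots,\ p_m+(g-p_t).
\]
Suppose that $g$ is about to be replaced by $g+\alpha_i$. The pairing of this path with $\alpha_i$ is nonnegative before time $t$. It equals $-1$ at time $t$, by~\eqref{eq:wall}. Afterwards it is at least $-1$, since $p$ is dominant and $g-p_t$ is a step. So the replacement is exactly the action of $e_i$ on the word. Moreover, the last path for $t$ is the first path for $t+1$. As $t$ goes from $1$ to $m$, we thus pass from a translate of $p$ to $q$.
\end{proof}

The third lemma expresses the familiar fact that the weakly increasing pairs form a union of components of the tensor square of the vector crystal.

\begin{lemma}\label{lem:descent}
A raising operator sends a word of two box steps to a descent if and only if the word was a descent. The same holds for a slide.
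\end{lemma}

\begin{proof}
Write $h(u)=\ip u\rho$. If $u\ne v$, then $u\preceq v$ means $h(u)<h(v)$. If $u\ne-v$, then it means $h(u)\le h(v)$.

Suppose that $e_i$ changes $u$ into $u'=u+\alpha_i$. Then $\ip u{\alpha_i}=-1$, $\ip{u'}{\alpha_i}=1$ and $\ip v{\alpha_i}\ge0$. So $u\ne v$ and $u'\ne-v$, and
\[
u\preceq v\iff h(u)<h(v)\iff h(u')\le h(v)\iff u'\preceq v .
\]
Suppose that $e_i$ changes $v$ into $v'=v+\alpha_i$. Then $\ip v{\alpha_i}=-1$, $\ip{v'}{\alpha_i}=1$ and $\ip u{\alpha_i}\le0$. So $u\ne-v$ and $u\ne v'$, and
\[
u\preceq v\iff h(u)\le h(v)\iff h(u)<h(v')\iff u\preceq v' .
\]
The statement about slides follows from Lemma~\ref{lem:slide}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:insertion}]
Let $\nu\in Y$ have at most $N-2$ columns. For a dominant $p\in\B$ of shape $\nu$ and $a\in[n]$, define a path $p^a$ by
\[
p^a_t=p_t+\ep_N\quad\text{for }t<a,\qquad p^a_t=p_t\quad\text{for }t\ge a .
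\]
It is dominant, it starts at $\ep_N$, and its word is that of $p$ with the entry $N$ added to column $a$. Let $p\leftarrow a$ be the slide of $p^a$ to $0$. The rule~\eqref{eq:rule} says that $P^j=P^{j-1}\leftarrow w_j$.

\smallskip
(a) Consider a dominant path of $n$ spin steps from $\ep_N$ to $[\nu]_n$. Its coordinate $N-1$ goes from $0$ to $n/2$, so it increases at every step. Its coordinate $N$ goes from $1$ to $n/2$, so it decreases at exactly one step, say step $a$. Subtracting $\ep_N$ from the points before time $a$ makes these two coordinates equal, and so preserves dominance. Thus the path is $p^a$ for a unique pair $(p,a)$.

By Lemma~\ref{lem:slide}(a), $q=p\leftarrow a$ is a dominant element of $\B$ with $q_n-[\nu]_n\in E$. Conversely, by Lemma~\ref{lem:slide}(b), any such $q$ is the slide of a unique dominant path ending in $[\nu]_n$. By Lemma~\ref{lem:slide}(a), that path has spin steps and starts at a dominant point of $-E=W\ep_N$, which can only be $\ep_N$. We conclude that $(p,a)\mapsto p\leftarrow a$ is a bijection
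\[
\{p\in\B\text{ dominant of shape }\nu\}\times[n]\ \longrightarrow\ \{q\in\B\text{ dominant}:q_n-[\nu]_n\in E\}.
\]
Now $P^0$ is the only element of shape $\es$, and all shapes in an $X$-tableau of length $r$ have at most $r\le N-2$ columns. So (a) follows by induction on the length of $w$.

\smallskip
(b) Suppose, by induction on $j$, that $p=P^{j-1}$ equals $\hw(M(w_1\cdots w_{j-1}))$. Then $p$ is obtained from $M(w_1\cdots w_{j-1})$ by raising operators. These depend on and change only entries smaller than $j$. The same operators therefore carry $M(w_1\cdots w_j)$ to the element $M'$ obtained from $p$ by adding $j$ to column $w_j$.

As $p$ has no entry $j$ or larger, applying $e_{N-1},\dots,e_j$ in turn to the word of $p^{w_j}$ also gives $M'$. By Lemma~\ref{lem:slide}(c), this word lies in the component of $P^j$. Hence so does $M(w_1\cdots w_j)$. Since $P^j$ is dominant, it equals $\hw(M(w_1\cdots w_j))$.

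\smallskip
(c) Put $a=w_j$ and $b=w_{j+1}$, and write $p=P^{j-1}$, $q=P^j$ and $z=P^{j+1}$. For $b\le t\le n$ the triple
\[
\gamma_t=(p^a_t,\ q_t,\ z_t)
\]
is a dominant path with two box steps, by Lemma~\ref{lem:slide}(a). For $t>b$ the rule~\eqref{eq:slide} reads
\[
q_t=\dom\big(p^a_t+(q_{t-1}-p^a_{t-1})\big),\qquad z_t=\dom\big(q_t+(z_{t-1}-q_{t-1})\big),
\]
so $\gamma_t$ is the slide of $\gamma_{t-1}$ to $p^a_t$. The word of $\gamma_n$ consists of steps $j$ and $j+1$ of $Q_X(w)$. By Lemma~\ref{lem:descent}, $j$ is a descent of $Q_X(w)$ if and only if the word of $\gamma_b$ is a descent.

From~\eqref{eq:rule} we have $q_t=p_t$ for $t<a$ and $z_t=q_t$ for $t<b$, and then $z_b=\dom(q_b-\ep_N)$.

If $a>b$, then $\gamma_b=(p_b+\ep_N,\,p_b,\,z_b)$. Its first step is the least box step $-\ep_N$, so its word is a descent.

If $a\le b$, then $\gamma_b=(p_b,\,q_b,\,\dom(q_b-\ep_N))$. This is the slide to $p_b$ of the dominant path $(p_b+\ep_N,\,q_b+\ep_N,\,q_b)$, whose word is $(q_b-p_b,\,-\ep_N)$. Both $p_b$ and $q_b$ have last coordinate $b/2$, so $q_b-p_b\ne-\ep_N$ and this word is not a descent. By Lemma~\ref{lem:descent}, neither is the word of $\gamma_b$.
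\end{proof}

\begin{remark}\label{rem:proctor}
Part (b), applied to the prefixes of $w$, shows that $\Phi$ does not depend on $N$. It also identifies the two encodings. Read as chains of partitions, the $A$-dominant elements of $\B$ are semistandard tableaux with entries in $[n]$, and the $D$-dominant ones are Proctor's orthogonal tableaux. The operators $e_i$ for $i\ge1$ and $e_0$ are the transfers and cancellations of~\cite[Section~4]{Lec}. By~\cite[Lemma~4.1 and Proposition~4.2]{Lec}, $P_A$ and $P_D$ are then the insertion tableaux of Schensted and Proctor. So part (a) reproves the Robinson-Schensted correspondence and~\cite[Theorem~3]{Proctor}.
\end{remark}

\subsection{Folding}

It remains to pass from $D$-tableaux to vacillating tableaux. The bijection below is known, see~\cite[Lemma~2.2]{Lec}. We also need to follow the descents through it.

\begin{proposition}\label{prop:fold}
Folding every partition is a descent preserving bijection from the $D$-tableaux of length $r$ and shape $\hat\mu$ onto the vacillating tableaux of length $r$ and shape $\mu$.
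\end{proposition}

\begin{proof}
Call two elements of $Y_D$ \emph{neighbours} if they differ by one box. The map $\nu\mapsto\bar\nu$ negates the first coordinate of $[\nu]_n$. So it preserves neighbours and the order $\preceq$ on steps, and it does not change folds. In a statement about $\nu$ and its neighbours we may therefore assume that $\ell(\nu)\le k$.

The neighbours of such a $\nu$ are the partitions with at most $k$ rows that differ from it by one box and, if $\ell(\nu)=k$, also $\bar\nu$, which has the extra box $(k+1,1)$. Folding maps them bijectively onto the partitions that may follow $\nu$ in a vacillating tableau. Hence $D$-tableaux correspond bijectively to vacillating tableaux, step by step. The shape of a $D$-tableau of length $r$ has size congruent to $r$ modulo $2$. So it folds to $\mu$ if and only if it is $\hat\mu$.

For the descents, consider steps $j$ and $j+1$, where we may assume $\ell(\nu^j)\le k$. Step $j$ has the letter $0$ exactly when it removes the box $(k+1,1)$, and step $j+1$ has the letter $0$ exactly when it adds that box. Every other step has the letter given by the row of its box. The definitions of descents then read as follows.
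\begin{center}
\begin{tabular}{l|l|l}
steps $j$, $j+1$ & descent of the $D$-tableau if & descent after folding if\\\hline
add, add & second box weakly left of first & second box strictly below first\\
remove, remove & second box weakly right of first & second box strictly above first\\
add, remove & not both boxes in column $1$ & not both boxes in column $1$\\
remove, add & never & never
\end{tabular}
\end{center}
In the third line we used that the exception in Definition~\ref{def:vac} occurs exactly when a box is added to column $1$ and removed again. In each line the two conditions are equivalent.
\end{proof}

\begin{thebibliography}{99}

\bibitem{HeoKwon} T.~Heo and J.-H.~Kwon, \emph{Combinatorial Howe duality of symplectic type}, arXiv:2008.05093.

\bibitem{HongKang} J.~Hong and S.-J.~Kang, \emph{Introduction to Quantum Groups and Crystal Bases}, Graduate Studies in Mathematics 42, Amer. Math. Soc., 2002.

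\bibitem{Jag3} J.~Jagenteufel (Braunsteiner), \emph{A Sundaram type bijection for $\SO(3)$: vacillating tableaux and pairs of standard Young tableaux and orthogonal Littlewood-Richardson tableaux}, arXiv:1801.03780.

\bibitem{Jag} J.~Jagenteufel, \emph{A Sundaram type bijection for $\SO(2k+1)$: vacillating tableaux and pairs consisting of a standard Young tableau and an orthogonal Littlewood-Richardson tableau}, arXiv:1902.03843.

\bibitem{Kwon} J.-H.~Kwon, \emph{Combinatorial extension of stable branching rules for classical groups}, Trans. Amer. Math. Soc. \textbf{370} (2018), 6125--6152.

\bibitem{Lec} G.~Lecomte, \emph{Vacillating tableaux, evacuation and reversal: a proof of Rubey's conjecture}, arXiv:2612.17598.

\bibitem{vL} M.~A.~A.~van Leeuwen, \emph{An analogue of jeu de taquin for Littelmann's crystal paths}, S\'em. Lothar. Combin. \textbf{41} (1998).

\bibitem{Len} C.~Lenart, \emph{On the combinatorics of crystal graphs, II. The crystal commutor}, arXiv:math/0611444.

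\bibitem{Lit} P.~Littelmann, \emph{Paths and root operators in representation theory}, Ann. of Math. (2) \textbf{142} (1995), 499--525.

\bibitem{PRW} S.~Pfannerer, M.~Rubey and B.~W.~Westbury, \emph{Promotion on oscillating and alternating tableaux and rotation of matchings and permutations}, arXiv:1804.06736.

\bibitem{Proctor} R.~A.~Proctor, \emph{A Schensted algorithm which models tensor representations of the orthogonal group}, Canad. J. Math. \textbf{42} (1990), 28--49.

\bibitem{RSW} M.~Rubey, B.~E.~Sagan and B.~W.~Westbury, \emph{Descent sets for symplectic groups}, J. Algebraic Combin. \textbf{40} (2014), 187--208.

\bibitem{Stanley} R.~P.~Stanley, \emph{Enumerative Combinatorics, Vol.~2}, Cambridge University Press, 1999.

\bibitem{SunThesis} S.~Sundaram, \emph{On the combinatorics of representations of $\mathrm{Sp}(2n,\mathbb C)$}, Ph.D. thesis, MIT, 1986.

\bibitem{Sun} S.~Sundaram, \emph{Orthogonal tableaux and an insertion algorithm for $\SO(2n+1)$}, J. Combin. Theory Ser.~A \textbf{53} (1990), 239--256.

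\bibitem{Wat} H.~Watanabe, \emph{A new tableau model for representations of the special orthogonal group}, arXiv:2107.00170.

\end{thebibliography}

\end{document}
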